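\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\II}{{\operatorname{I\hspace{-0.05em}I}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[A short proof of period integral bounds]{A Short Proof of Period Integral Bounds in Nonpositively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wyman's logarithmically improved bounds on integrals of Laplace eigenfunctions over submanifolds. One argument treats both submanifolds of codimension at least $2$ in negative curvature and hypersurfaces satisfying a rank condition in nonpositive curvature. It rests on Green's identity, the leading order semiclassical calculus, and the convexity of Jacobi fields. It needs no wave parametrix, no lift to the universal cover, and no decomposition into geodesic beams.
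\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $(M,g)$ is a compact Riemannian manifold of dimension $n \geq 2$ with no boundary, $\Delta$ is its Laplace--Beltrami operator, and $e_0,e_1,\ldots$ is an orthonormal basis of $L^2(M)$ with
\[
	-\Delta e_j = \lambda_j^2 e_j .
\]
Given a submanifold $\Sigma$ of dimension $d < n$ with induced measure $d\sigma$, one asks how large the integral of $e_j$ over $\Sigma$ can be.

Good \cite{Good} and Hejhal \cite{Hej} showed that these integrals stay bounded when $\Sigma$ is a closed geodesic in a hyperbolic surface. For any $M$ and any closed $\Sigma$, Zelditch \cite{Zel} proved
\begin{equation}\label{general}
	\int_\Sigma e_j \, d\sigma = O(\lambda_j^{\frac{n-d-1}{2}}),
\end{equation}
and the round sphere shows that nothing better holds in general. For geodesics in negatively curved surfaces, Chen and Sogge \cite{CS} replaced $O(1)$ by $o(1)$, and Sogge, Xi, and Zhang \cite{SXZ} gained a factor of $\sqrt{\log \lambda_j}$. Wyman obtained the same gain for more general curves \cite{W2}, and then in all dimensions \cite{W}. Canzani and Galkowski \cite{CGbeams,CGavg} later recovered and extended these results with their method of geodesic beams.

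\subsection{Statement of Results}

The purpose of this article is to reprove the two main theorems of \cite{W} by a simpler method. We state them in the stronger form of \cite[Remark 1.6]{W}. A \emph{quasimode} will mean a function $\Psi_\lambda$, $\lambda \geq 3$, with $\|\Psi_\lambda\|_{L^2} \leq 1$ which is a linear combination of the $e_j$ with $\lambda_j \in [\lambda, \lambda + 1/\log\lambda]$. The estimate in question is that for each $b \in C_0^\infty(\Sigma)$ there is a constant $C$ such that every quasimode satisfies
\begin{equation}\label{main bound}
	\left| \int_\Sigma b \, \Psi_\lambda \, d\sigma \right| \leq \frac{C\lambda^{\frac{n-d-1}{2}}}{\sqrt{\log \lambda}} .
\end{equation}
If $\Sigma$ is closed, the choice $b = 1$, $\Psi_\lambda = e_j$ improves \eqref{general}.

\begin{theorem}[\cite{W}]\label{main 1}
If $M$ has negative sectional curvature and $d \leq n-2$, then \eqref{main bound} holds.
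\end{theorem}

For hypersurfaces, the second fundamental form $\II_\Sigma$ must be compared with that of horospheres. We write $\gamma_v$ for the geodesic with initial velocity $v$, and $J'$ for the covariant derivative of a field $J$ along it.

\begin{definition}\label{horosphere}
Let $M$ have nonpositive sectional curvature and let $v$ be a unit vector. For $X \perp v$, let $J_X$ be the Jacobi field along $\gamma_v$ which equals $X$ at time $0$ and is bounded on $[0,\infty)$. For $X,Y \perp v$ we put
\[
	\II_{H(v)}(X,Y) = -\langle J_X'(0), Y \rangle \, v .
\]
\end{definition}

We check in Section \ref{GEOMETRY} that $J_X$ exists and is unique, and that this form is symmetric. It is therefore the form defined by polarization in \cite{W}.

\begin{theorem}[\cite{W}]\label{main 2}
If $M$ has nonpositive sectional curvature and $\Sigma$ is a hypersurface such that
\[
	\rank \langle \II_\Sigma - \II_{H(v)}, v \rangle + \rank \langle \II_\Sigma - \II_{H(-v)}, -v \rangle \geq n
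\]
for every $v$ in the unit normal bundle $SN\Sigma$, then \eqref{main bound} holds.
\end{theorem}

We prove the two theorems together. For $v \in SN\Sigma$, let $\J(v)$ be the space of Jacobi fields $\partial_s \gamma_{w(s)}|_{s=0}$, where $w(s)$ is a curve in $SN\Sigma$ with $w(0) = v$. Let $\J_+(v)$ and $\J_-(v)$ be the subspaces of fields which are bounded on $[0,\infty)$ and on $(-\infty,0]$, respectively.

\begin{theorem}\label{unified}
If $M$ has nonpositive sectional curvature and
\begin{equation}\label{hypothesis}
	\dim \J_+(v) + \dim \J_-(v) \leq n-2 \qquad \text{for all } v \in SN\Sigma,
\end{equation}
then \eqref{main bound} holds.
\end{theorem}

In Section \ref{REDUCTION}, Green's identity turns the period integral into a pairing with a WKB state $u = a e^{i\lambda\rho}$, where $\rho$ is the distance to $\Sigma$. It then suffices to show that $u$ is nearly orthogonal to its own Schr\"odinger evolution. Section \ref{CORRELATION} bounds this correlation by the volume of the set of points whose geodesics return with almost the direction $\nabla\rho$. Section \ref{GEOMETRY} shows that this set is small, and that \eqref{hypothesis} holds in Theorems \ref{main 1} and \ref{main 2}. Section \ref{CONCLUSION} collects the estimates.

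\subsection{Relation to Earlier Proofs, and Limitations}

The proof in \cite{W} follows B\'erard \cite{Ber} in using the Hadamard parametrix on the universal cover up to times $c\log\lambda$. It conjugates the parametrix by microlocal cutoffs, and applies stationary phase uniformly over the deck group. This requires Hessian estimates for the distance function and a separate choice of variables for each theorem. The proof in \cite{CGavg} starts from the geodesic beam estimate of \cite{CGbeams}, which splits the quasimode into pieces living on thin tubes, and then constructs covers by non-self-looping families of tubes. Here the quasimode is never split. A single symbol takes the place of the tubes, and the geometry is only asked to supply one nonvanishing derivative, which we find by counting dimensions.

Several of the ideas are borrowed. Localizing to nearly equal departing and arriving directions is a key step in \cite{W}. Canzani and Galkowski \cite{CGbeams,CGavg} combined time averaging with Egorov's theorem in this problem, and recognized that curvature serves to make returns to the normal bundle nontangential. Volume bounds on near returns were used for Weyl remainders by Volovoy \cite{Vol}; see also \cite{CGweyl}. Lemma \ref{calculus} is standard, and Schubert \cite{Sch} uses the same two facts to study evolved WKB states. The amplitude in Lemma \ref{green} is the analogue of Hadamard's leading coefficient.

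Only the proof is new. Theorem \ref{unified} is a special case of \cite[Theorem 6]{CGavg}, and we do not recover the full generality of that result, which allows some positive curvature.

\section{A Reduction to WKB States}\label{REDUCTION}

Put $k = n-d$. We may take $\lambda$ large, since a bounded range of $\lambda$ involves only finitely many $e_j$. Constants may depend on $M$, $\Sigma$, and fixed cutoffs, and $\|\cdot\|$ denotes the $L^2(M)$ norm or the corresponding operator norm.

Using a partition of unity, we take $\supp b$ small and replace $\Sigma$ by a small neighborhood of it. There are then an orthonormal normal frame $v_1,\ldots,v_k$ and $r_0 > 0$ such that
\[
	(y,z) \mapsto \exp_y(z_1 v_1(y) + \cdots + z_k v_k(y)), \qquad y \in \Sigma, \ |z| < r_0,
\]
is a diffeomorphism onto an open subset of $M$. Let $\rho = |z|$ and $\Omega = \{0 < \rho < r_0\}$. By the Gauss lemma, $\nabla \rho = \partial_\rho$ is the unit velocity field of the geodesics leaving $\Sigma$ normally. The volume element is $dV = \Theta \, d\sigma(y) \, dz$, where $\Theta$ is smooth, positive, and equal to $1$ on $\Sigma$. Hence
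\begin{equation}\label{laplacian rho}
	\Delta \rho = \frac{k-1}{\rho} + \partial_\rho \log \Theta \qquad \text{on } \Omega.
\end{equation}

\begin{lemma}\label{green}
There is $a \in C_0^\infty(\Omega)$, independent of $\lambda$, such that every quasimode $\Psi = \Psi_\lambda$ satisfies
\[
	\lambda^{-\frac{k-1}{2}} \int_\Sigma b \Psi \, d\sigma = \int_M a e^{i\lambda\rho} \Psi \, dV + O(1/\log\lambda).
\]
\end{lemma}

\begin{proof}
Let $G_1(|z|)$ be the outgoing fundamental solution of the Helmholtz operator $\Delta_{\R^k} + 1$, so that $G_1(r)$ is a multiple of $r^{1-k/2}H^{(1)}_{k/2-1}(r)$. The classical asymptotics of Hankel functions give
\begin{align*}
	G_1 &= O(r^{1-k}), & |S^{k-1}| \, r^{k-1} G_1' &\to 1 & &\text{as } r \to 0, \\
	G_1 &= O(r^{-\frac{k-1}{2}}), & r^{\frac{k-1}{2}} e^{-ir} G_1' &= c_k + O(1/r) & &\text{as } r \to \infty.
\end{align*}
The function $G(r) = \lambda^{k-2}G_1(\lambda r)$ solves $G'' + \frac{k-1}{r}G' + \lambda^2 G = 0$. Take $\beta \in C_0^\infty(-r_0,r_0)$ equal to $1$ near $0$, and set $A = b(y)\beta(\rho)\Theta^{-1/2} \in C_0^\infty(M)$. By \eqref{laplacian rho}, away from $\Sigma$ we have
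\[
	(\Delta + \lambda^2)(A \, G(\rho)) = a_0 \, G'(\rho) + G(\rho) \Delta A,
\]
where
\[
	a_0 = 2\partial_\rho A + A \, \partial_\rho \log\Theta = 2b(y)\beta'(\rho)\Theta^{-1/2} \in C_0^\infty(\Omega).
\]
Apply Green's identity to $A\,G(\rho)$ and $\Psi$ on $\{\rho > r\}$. The boundary term is
\[
	G'(r) \int_{\rho = r} A\Psi + G(r) \int_{\rho = r} (\Psi \partial_\rho A - A \partial_\rho \Psi).
\]
The second integral is $O(r^k)$ by the divergence theorem, so the boundary term tends to $\int_\Sigma b\Psi \, d\sigma$ as $r \to 0$. Thus
\begin{equation}\label{green identity}
	\int_\Sigma b\Psi \, d\sigma = -\int a_0 \, G'(\rho) \Psi \, dV + \int G(\rho) \big( A (\Delta + \lambda^2)\Psi - \Psi \Delta A \big) \, dV .
\end{equation}
On $\supp a_0$ we have $G'(\rho) = (\lambda/\rho)^{\frac{k-1}{2}} e^{i\lambda\rho}(c_k + O(1/\lambda))$. So the first term on the right gives the main term of the lemma, with $a = -c_k \rho^{-\frac{k-1}{2}} a_0$.

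Since $\|(\Delta + \lambda^2)\Psi\| \leq 3\lambda/\log\lambda$, the last term of \eqref{green identity} is $O(\lambda^{\frac{k-1}{2}}/\log\lambda)$ provided that
\[
	\int_{\supp A} |G(\rho) f| \, dV \leq C\lambda^{\frac{k-3}{2}} \|f\|
\]
for all $f$ in the span of the $e_j$ with $\lambda_j \leq 2\lambda$. Where $\rho \geq 1/\lambda$, this follows by Cauchy--Schwarz from $|G(\rho)| \leq C\lambda^{\frac{k-3}{2}}\rho^{-\frac{k-1}{2}}$. Where $\rho < 1/\lambda$, it follows from $\int_{|z| < 1/\lambda} |G(|z|)| \, dz \leq C\lambda^{-2}$ and the Sobolev trace theorem, which gives, uniformly for small $z$,
\[
	\int_{\supp b} |f(y,z)| \, d\sigma(y) \leq C\|f\|_{H^{(k+1)/2}} \leq C\lambda^{\frac{k+1}{2}} \|f\|. \qedhere
\]
\end{proof}

Let $U(t) = e^{it\Delta/(2\lambda)}$, a unitary group on $L^2(M)$. The following proposition is proved in Section \ref{CONCLUSION}.

\begin{proposition}\label{main prop}
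Assume the hypotheses of Theorem \ref{unified}. Each $x_0 \in \Omega$ has a neighborhood $B \subset \Omega$ with the following property. If $a \in C_0^\infty(B)$ and $u = a e^{i\lambda\rho}$, there are constants $C, R, \delta > 0$ such that, for large $\lambda$,
\[
	|\langle U(t)u, u \rangle| \leq Ce^{Ct}\lambda^{-\delta} \qquad \text{for all } t \geq R.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{unified}, assuming Proposition \ref{main prop}]
Let $\Pi$ be the orthogonal projection onto the span of the $e_j$ with $\lambda_j \in [\lambda, \lambda + 1/\log\lambda]$. The range of $\Pi$ is closed under complex conjugation, so $|\int u \Psi_\lambda \, dV| \leq \|\Pi u\|$. By Lemma \ref{green} and a partition of unity on $\supp a$, it suffices to show $\|\Pi u\|^2 = O(1/\log\lambda)$ for $u$ as in the proposition.

Put $T = c\log\lambda$ with $c = \min(1/2, \delta/C)$. The operator $e^{it\lambda/2}U(t)$ multiplies $e_j$ by $e^{-it\theta_j}$, where $\theta_j = (\lambda_j^2 - \lambda^2)/(2\lambda)$. If $e_j$ is in the range of $\Pi$, then $0 \leq T\theta_j \leq 1$, so the mean of $e^{-it\theta_j}$ over $[0,T]$ has real part at least $\cos 1 > 1/2$. Therefore
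\begin{align*}
	\|\Pi u\|^2 \leq \frac{4}{T^2} \left\| \int_0^T e^{it\lambda/2} U(t)u \, dt \right\|^2 &\leq \frac{8}{T} \int_0^T |\langle U(t)u, u\rangle| \, dt \\
	&\leq \frac{8}{T} \left( R\|a\|^2 + e^{CT}\lambda^{-\delta} \right).
\end{align*}
Since $e^{CT}\lambda^{-\delta} \leq 1$, the right side is $O(1/\log\lambda)$.
\end{proof}

\section{Correlation Bounds}\label{CORRELATION}

Curvature plays no role in this section. Fix $x_0 \in \Omega$. Choose smooth vector fields $\nu, E_1, \ldots, E_n$ on $M$, with $|\nu| \leq 1$, such that $\nu = \nabla\rho$ and the $E_i$ are orthonormal on a neighborhood $B_0 \subset \Omega$ of $x_0$. We identify $T^*M$ with $TM$, write $\Phi_t$ for the geodesic flow, and abbreviate $\gamma_{\nu(x)}$ to $\gamma_x$. Define $q : TM \to \R^n$ and $F_t : M \to \R^n$ by
\[
	q^i(y,w) = \langle w - \nu(y), E_i(y) \rangle, \qquad F_t = q \circ \Phi_t \circ \nu .
\]
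When $\gamma_x(t) \in B_0$, the vector $F_t(x)$ lists the components of $\gamma_x'(t) - \nabla\rho$ at that point. For an open set $B \subset B_0$, the set of near returns is
\[
	L_B(t,\epsilon) = \{ x \in B : \gamma_x(t) \in B, \ |F_t(x)| \leq \epsilon \}.
\]

All $C^m$ norms of functions on $TM$ are taken over the compact invariant set $\K = \{|w| \leq 2\}$. The chain rule gives $\|f \circ \Phi_s\|_{C^m} \leq C_m \|f\|_{C^m}$ for $0 \leq s \leq 1$. Iterating, and enlarging $C_m$, we get
\begin{equation}\label{flow}
	\|f \circ \Phi_t\|_{C^m} \leq C_m e^{C_m t} \|f\|_{C^m} \qquad \text{for } t \geq 0.
\end{equation}

Let $h = 1/\lambda$ and $P = -h^2\Delta/2$, so that $U(t) = e^{-itP/h}$. Fix real functions $\psi_1,\ldots,\psi_\ell$, each compactly supported in a chart, with $\sum \psi_j^2 = 1$. By a \emph{symbol} we mean a real smooth function $f$ on $T^*M$ supported in $\K$. We set $\Op(f) = \sum_j \psi_j f(x,hD) \psi_j$, where each term is computed in its own chart. The only result we quote from semiclassical analysis is the leading order calculus of adjoints and commutators \cite[Theorems 14.1 and 14.2]{Zw}. It says that there are $C$ and $N$ such that for all symbols $f$ and all $0 < h \leq 1$,
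\begin{equation}\label{textbook}
	\|\Op(f)^* - \Op(f)\| + \left\| \tfrac{i}{h}[P, \Op(f)] - \Op(\mathsf X f) \right\| \leq Ch\|f\|_{C^N},
\end{equation}
where $\mathsf X$ generates $\Phi_t$. (These bounds are often stated as $O(h)$ for each fixed $f$. The uniform boundedness principle on the Fr\'echet space of symbols then gives \eqref{textbook}.) We may assume $N \geq n+3$.

\begin{lemma}\label{calculus}
Let $a \in C_0^\infty(B_0)$ and $u = ae^{i\rho/h}$. There is $C$ such that for all symbols $f$ and all $t \geq 0$,
\begin{align}
	\label{wkb} \|\Op(f)u - (f \circ \nu) u\| &\leq Ch\|f\|_{C^N}, \\
	\label{egorov} \|\Op(f)U(t) - U(t)\Op(f \circ \Phi_t)\| &\leq Che^{Ct}\|f\|_{C^N}.
\end{align}
\end{lemma}

\begin{proof}
Work in the $j$th chart, put $u_j = \psi_j u$, and extend $\rho$ from a neighborhood of $\supp u_j$ to a function in $C_0^\infty(\R^n)$. For $x \in \supp\psi_j$,
\[
	f(x,hD)u_j(x) = \int \check f(x,y) \, u_j(x - hy) \, dy,
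\]
where $\check f$ is the inverse Fourier transform of $f$ in the fiber variable. We have $|\check f(x,y)| \leq C\|f\|_{C^{n+3}}(1+|y|)^{-n-3}$, and Taylor's formula gives
\[
	u_j(x - hy) = u_j(x) e^{-i y \cdot d\rho(x)} + O(h(1+|y|)^2).
\]
The integral is therefore $f(x,d\rho(x))u_j(x) + O(h\|f\|_{C^N})$. Multiplying by $\psi_j$ and summing proves \eqref{wkb}.

By \eqref{textbook}, the $s$-derivative of $U(-s)\Op(f \circ \Phi_{t-s})U(s)$ has norm at most $Ch\|f \circ \Phi_{t-s}\|_{C^N}$. Integrating over $[0,t]$ and using \eqref{flow} proves \eqref{egorov}.
\end{proof}

\begin{lemma}\label{correlation}
Let $B \subset B_0$ be open, $a \in C_0^\infty(B)$, and $u = ae^{i\lambda\rho}$. There is $C$ such that for all $t \geq 0$ and $0 < \epsilon \leq 1$,
\[
	|\langle U(t)u, u\rangle| \leq C \vol(L_B(t,\epsilon))^{1/2} + Ce^{Ct}\epsilon^{-N}\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
Take $\psi \in C_0^\infty(B)$ equal to $1$ on $\supp a$, and $\chi \in C_0^\infty(\R^n)$ supported in the unit ball with $\chi(0) = 1$, both with values in $[0,1]$. The symbol
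\[
	f(y,w) = \psi(y) \, \chi(q(y,w)/\epsilon)
\]
satisfies $\|f\|_{C^N} \leq C\epsilon^{-N}$ and $(f \circ \nu)u = u$. Let $\equiv$ denote equality up to $O(he^{Ct}\epsilon^{-N})$. Using in turn \eqref{wkb}, \eqref{textbook}, \eqref{egorov}, and \eqref{wkb} with \eqref{flow},
\begin{align*}
	\langle U(t)u, u\rangle &\equiv \langle U(t)u, \Op(f)u \rangle \equiv \langle \Op(f)U(t)u, u \rangle \\
	&\equiv \langle U(t)\Op(f \circ \Phi_t)u, u \rangle \equiv \langle U(t)[(f \circ \Phi_t \circ \nu)u], u \rangle .
\end{align*}
The function in square brackets is bounded by $\sup|a|$ and vanishes outside $L_B(t,\epsilon)$. The lemma follows by Cauchy--Schwarz.
\end{proof}

\section{Geometry and Bounds on Near Returns}\label{GEOMETRY}

From now on $M$ has nonpositive sectional curvature. If $J$ is a Jacobi field perpendicular to a unit speed geodesic $\gamma$, then
\begin{equation}\label{convex}
	(|J|^2)'' = 2|J'|^2 - 2K|J|^2 \geq 0,
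\end{equation}
where $K$ is the sectional curvature of a plane containing $\gamma'$ and $J$. So $|J|^2$ is convex. In particular, it attains its maximum over a compact interval at an endpoint, and it is nonincreasing if it is bounded on $[0,\infty)$.

\subsection{Bounded Jacobi Fields}

We first recall the classical justification of Definition \ref{horosphere} (see \cite{HI}). A Jacobi field which is bounded on $[0,\infty)$ and has $J(0) \perp v$ is perpendicular to $\gamma_v$, because $\langle J, \gamma_v' \rangle$ is linear. Uniqueness of $J_X$ then follows from convexity. Convexity also rules out conjugate points, so for $s > 0$ there is a unique Jacobi field $J_{X,s}$ equal to $X$ at time $0$ and to $0$ at time $s$, and $|J_{X,s}| \leq |X|$ on $[0,s]$. Jacobi fields form a finite dimensional space, so the $J_{X,s}$ have limit points as $s \to \infty$. Each limit point is bounded on $[0,\infty)$. Hence $J_X$ exists and equals $\lim_{s \to \infty} J_{X,s}$. Finally, the Wronskian $\langle J_{X,s}', J_{Y,s}\rangle - \langle J_{X,s}, J_{Y,s}'\rangle$ is constant and vanishes at time $s$. Evaluating it at time $0$ and letting $s \to \infty$ shows that $\II_{H(v)}$ is symmetric.

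\begin{lemma}\label{dimension}
The hypotheses of Theorem \ref{main 1} imply \eqref{hypothesis}, and so do those of Theorem \ref{main 2}.
\end{lemma}

\begin{proof}
Let $J = \partial_s\gamma_{w(s)}|_{s=0} \in \J(v)$. Then $J(0)$ is tangent to $\Sigma$, and $J'(0)$ is the covariant derivative of the unit normal $w(s)$. So $J$ is perpendicular to $\gamma_v$, and the Weingarten equation gives
\begin{equation}\label{weingarten}
	\langle J'(0), Y \rangle = -\langle \II_\Sigma(J(0),Y), v \rangle \qquad \text{for all $Y$ tangent to $\Sigma$}.
\end{equation}

In the setting of Theorem \ref{main 1}, consider the quadratic form $Q(J) = \langle J'(0), J(0) \rangle$ on $\J(v)$. By \eqref{weingarten} it depends only on $J(0)$, so its rank is at most $d$. Since $K < 0$, the function $|J|^2$ is strictly convex when $J$ is not the zero field, and its derivative at $0$ is $2Q(J)$. Hence $Q$ is negative definite on $\J_+(v)$ and positive definite on $\J_-(v)$. By Sylvester's law of inertia,
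\[
	\dim \J_+(v) + \dim \J_-(v) \leq \rank Q \leq d \leq n-2 .
\]

In the setting of Theorem \ref{main 2}, each $J \in \J_+(v)$ equals $J_X$ with $X = J(0)$. Comparing \eqref{weingarten} with Definition \ref{horosphere} shows that $X$ lies in the null space of $\langle \II_\Sigma - \II_{H(v)}, v \rangle$. Thus
\[
	\dim \J_+(v) \leq n - 1 - \rank \langle \II_\Sigma - \II_{H(v)}, v \rangle .
\]
Reversing time identifies $\J_-(v)$ with $\J_+(-v)$. Adding the inequalities for $v$ and $-v$ bounds the left side of \eqref{hypothesis} by $2(n-1) - n = n-2$.
\end{proof}

\subsection{The Volume of the Set of Near Returns}

We keep the notation of Section \ref{CORRELATION}, and write $|dF_t|^2 = \sum_i |\nabla F_t^i|^2$. The next lemma is the heart of the proof.

\begin{lemma}\label{nontangent}
Assume \eqref{hypothesis}. There are an open ball $B \subset B_0$ about $x_0$ and a constant $R \geq 1$ such that
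\[
	|F_t(x)| + |dF_t(x)| \geq 1/R \qquad \text{whenever } t \geq R \text{ and } x, \gamma_x(t) \in B.
\]
\end{lemma}

\begin{proof}
For $x \in B_0$ and $X \perp \nu(x)$, let $Z_X$ be the Jacobi field along $\gamma_x$ obtained by varying $x$ in the direction $X$. Its initial data are $Z_X(0) = X$ and $Z_X'(0) = \nabla_X \nu$, so it is perpendicular to $\gamma_x$. Differentiating the definition of $F_t$ gives, with $Z = Z_X$,
\begin{equation}\label{dF}
	dF_t^i(X) = \langle Z'(t) - \nabla_{Z(t)}\nu, E_i \rangle + \langle \gamma_x'(t) - \nu, \nabla_{Z(t)}E_i \rangle .
\end{equation}

Let $V_\pm$ be the space of $X \perp \nu(x_0)$ for which $Z_X(s)$ is bounded for $\pm s \geq 0$. Write $x_0 = \gamma_v(r)$ with $v \in SN\Sigma$ and $r = \rho(x_0)$. The vectors $X \perp \nu(x_0)$ are tangent to the level set $\{\rho = r\} = \{\gamma_w(r) : w \in SN\Sigma\}$, so $Z_X(\,\cdot - r) \in \J(v)$. Hence \eqref{hypothesis} gives
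\[
	\dim V_+ + \dim V_- \leq n-2 .
\]

Suppose the lemma is false. Then there are $t_m \to \infty$ and $x_m \to x_0$ such that
\[
	\gamma_{x_m}(t_m) \to x_0, \qquad F_{t_m}(x_m) \to 0, \qquad |dF_{t_m}(x_m)| \to 0.
\]
Identify the tangent spaces over $B_0$ with one another using the frame $E_i$. On the $(n-1)$-dimensional space of vectors $X \perp \nu(x_m)$, the requirements
\[
	Z_X(0) \perp V_+ \qquad \text{and} \qquad Z_X(t_m) \perp V_-
\]
amount to at most $n-2$ linear conditions. So some nonzero field $Z_m$ satisfies them, and we normalize it by $\max(|Z_m(0)|, |Z_m(t_m)|) = 1$. By convexity,
\begin{equation}\label{bounded}
	|Z_m| \leq 1 \qquad \text{on } [0,t_m].
\end{equation}

After passing to a subsequence, $Z_m(0) \to X$ and $Z_m(t_m) \to Y$, where
\[
	X \perp V_+, \qquad Y \perp V_-, \qquad \max(|X|,|Y|) = 1 .
\]
Both $\gamma_{x_m}'(0)$ and $\gamma_{x_m}'(t_m)$ tend to $\nu(x_0)$, so $X$ and $Y$ are perpendicular to $\nu(x_0)$. Clearly $Z_m'(0) \to \nabla_X\nu$, and \eqref{dF} shows that $Z_m'(t_m) \to \nabla_Y\nu$. Solutions of the geodesic and Jacobi equations depend continuously on their data, so for each fixed $s \geq 0$,
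\[
	|Z_m(s)| \to |Z_X(s)| \qquad \text{and} \qquad |Z_m(t_m - s)| \to |Z_Y(-s)| .
\]
By \eqref{bounded} these limits are at most $1$. Hence $X \in V_+$ and $Y \in V_-$. This forces $X = Y = 0$, a contradiction.
\end{proof}

\begin{lemma}\label{volume}
With $B$ and $R$ as in Lemma \ref{nontangent}, there is $C$ such that
\[
	\vol(L_B(t,\epsilon)) \leq Ce^{Ct}\epsilon \qquad \text{for } t \geq R \text{ and } 0 < \epsilon \leq 1/(2R).
\]
\end{lemma}

\begin{proof}
On $L_B(t,\epsilon)$ we have $|F_t| \leq \epsilon$, and hence $|dF_t| \geq 1/(2R)$. Integration by parts gives
\[
	\frac{\vol(L_B(t,\epsilon))}{8R^2} \leq \sum_i \int_M \frac{|\nabla F_t^i|^2}{1 + (F_t^i/\epsilon)^2} \, dV = -\epsilon \sum_i \int_M \arctan(F_t^i/\epsilon) \, \Delta F_t^i \, dV,
\]
and $|\Delta F_t^i| \leq Ce^{Ct}$ by \eqref{flow}.
\end{proof}

\section{The Conclusion of the Proofs}\label{CONCLUSION}

\begin{proof}[Proof of Proposition \ref{main prop}]
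Take $B$ and $R$ from Lemma \ref{nontangent}, and let $\epsilon = \lambda^{-1/(N+1)}$. For large $\lambda$ and all $t \geq R$, Lemmas \ref{correlation} and \ref{volume} give
\[
	|\langle U(t)u,u\rangle| \leq Ce^{Ct}\left( \epsilon^{1/2} + \epsilon^{-N}\lambda^{-1} \right) \leq 2Ce^{Ct}\lambda^{-\frac{1}{2N+2}}. \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{unified}. Theorems \ref{main 1} and \ref{main 2} follow from it by Lemma \ref{dimension}.

\end{document}
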